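\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand\ff{{\mathbb F}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\one{{\mathbf 1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\sloppy
\title{The dual distance of BCH codes, locality of cyclic LRC codes, and a multiplicative bound on the distance of cyclic codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The locality of a cyclic code is one less than its dual distance. For BCH codes of length $n$, the Carlitz--Uchiyama bound controls the dual distance when the designed distance is below $\sqrt n$, but for codes of constant rate the known lower bounds are only of order $\log n$. We prove that the dual distance of a binary primitive narrow-sense BCH code of constant rate is $n^{1-\Theta(1/\log\log n)}$, and that the constant in the exponent lies between $1$ and $\log_2e$. More generally, every primitive BCH code of designed distance $o(n)$ over a fixed field has dual distance $n^{1-o(1)}$. The proof rests on a new bound on the distance of a cyclic code whose zeros contain a multidimensional progression of a certain form. The bound grows as the product of the side lengths of the progression, whereas the Hartmann--Tzeng bound grows as their sum. As an application, we find the exact locality of long BCH-like LRC codes.
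\end{abstract}

\section{Introduction}
In a locally recoverable code (LRC code), every symbol of a codeword can be computed from a few other symbols \cite{GHSY}. We use the following terminology.

\vspace*{.05in}
\begin{definition}[Locality]
Let $\cC\subset\ff_q^n$ be a linear code. A set $A$ of coordinates with $i\notin A$ is a \emph{recovery set} of the coordinate $i$ if the restriction of any codeword to $A$ determines its $i$th symbol. The \emph{locality} of $\cC$ is the least $r$ such that every coordinate has a recovery set of size at most $r$.
\end{definition}
\vspace*{.05in}

A set $A$ is a recovery set of $i$ exactly when some dual codeword is nonzero at $i$ and is supported in $A\cup\{i\}$. Hence the locality of a cyclic code equals $d^\perp-1$, where $d^\perp$ is the dual distance. Tamo, Barg, Goparaju, and Calderbank \cite{TBGC} studied how to read this parameter off the zeros of the code. They obtained upper bounds by exhibiting dual codewords of small weight, in particular for subfield subcodes of the cyclic LRC codes of \cite{TB}. They also noted that the true locality may be smaller than their estimates.

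Deciding whether it is smaller requires a lower bound on the dual distance, and this is an old problem already for BCH codes. Consider the binary narrow-sense BCH code of length $n=2^m-1$ and designed distance $\delta$. The Carlitz--Uchiyama bound \cite{CU} gives $d^\perp\sim n/2$ for $\delta=o(\sqrt n)$, and it becomes vacuous once $\delta$ exceeds about $\sqrt n$. For larger $\delta$ there is the Sidel'nikov bound \cite[Ch.~9]{MS}, refined in \cite{L,AL,GDL,ZZWY}. To our knowledge, all these estimates are of order $n/\delta$ (see Appendix A). A code of constant rate has $\delta$ of order $n/\log n$, so they guarantee only $d^\perp=\Omega(\log n)$. They leave open whether such a code has logarithmic locality or almost no locality at all.

In this paper we show that the second alternative holds. If the rate is bounded away from $0$ and $1$, then
\begin{equation}\label{eq:main}
 n^{1-\frac{\log_2e+o(1)}{\log_2\log_2n}}\;\le\; d^\perp\;\le\; n^{1-\frac{1-o(1)}{\log_2\log_2n}}
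\end{equation}
(Corollary \ref{cor:rate}). The upper bound is a standard consequence of the inclusion of a Reed--Muller code in the dual code. The lower bound is a special case of the inequality
\begin{equation}\label{eq:intro}
 d^\perp\ge\frac{t!}{t^t}\big(2^{m/t}-\delta\,2^{2m/t-m}-1\big)^t,
\end{equation}
which holds for every $t$ coprime to $m$, $2\le t\le m$, for which the expression in parentheses is positive (Theorem \ref{thm:dual}). For $t=2$ it recovers the main term of the Carlitz--Uchiyama bound, and larger values of $t$ extend that bound to designed distances up to a constant fraction of $n$. We also treat BCH codes over any fixed alphabet, with any starting zero, and of many nonprimitive lengths (Theorem \ref{thm:general}). We deduce that the estimates of locality obtained in \cite{TBGC} from the distance of an irreducible cyclic code are exact for long BCH-like LRC codes (Theorem \ref{thm:lrc}).

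These results come from a general bound on the distance of cyclic codes. If the zeros of a code contain a progression with side lengths $s_0,\dots,s_{t-1}$ and steps coprime to $n$, then the Hartmann--Tzeng bound \cite{HT}, as extended by Roos \cite{Roos}, gives $d\ge2+\sum_is_i$. We show that when the steps are suitably spaced powers of the characteristic and the sides are comparable, the sum can be replaced by the product, at the cost of a constant factor per dimension (Theorem \ref{thm:box}).

The closest earlier work known to us is that of Song \cite{Song}. Using a plane curve through the support of a codeword together with its Frobenius conjugate, Song proves a quadratic bound for rectangles of zeros with one side of length about $\sqrt n$. The duals of BCH codes of constant rate have no such long runs of zeros, and we need a number of dimensions that grows with $n$. Paper \cite{Song} also constructs special cyclic codes with $d$ and $d^\perp$ both equal to $n^{1-o(1)}$ along a sparse sequence of lengths. By \eqref{eq:main}, ordinary BCH codes have this property at all lengths $2^m-1$.

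Our proof uses several known devices. Auxiliary polynomials and Hasse derivatives are the tools of Stepanov's method \cite{Schmidt}; see \cite{Kop} for a recent use of this method in the Carlitz--Uchiyama range. Weighted multiplicities are familiar from Diophantine approximation \cite{Roth}. The root extraction in Lemma \ref{lem:root} is the Cartier operator, which Musta\c{t}\u{a} and Schwede \cite{MuS} use to separate points on varieties in positive characteristic. The new step is a choice of irrational weights for which the Frobenius map preserves the order of monomials. It allows us to spread the multiplicity of an auxiliary polynomial evenly over all the variables.

\section{Cyclic codes and power sums}\label{sec:prelim}
Throughout the paper $p$ is a prime, $Q=p^m$, the alphabet $\ff_q$ is a subfield of $\ff_Q$, and $T$ is the trace from $\ff_Q$ to $\ff_q$. Let $n|(Q-1)$ and let $\alpha\in\ff_Q$ be a primitive $n$th root of unity. We label the coordinates by the elements of the group $\langle\alpha\rangle$, and we view a vector of length $n$ as a function on $\ff_Q$ that vanishes outside this group. For any function $f:\ff_Q\to\ff_Q$, let $\wt(f)$ be the size of its support, and let
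$$
 \hat f(k)=\sum_{x\in\ff_Q}f(x)x^k,\qquad k\ge0,
$$
where $0^0=1$. The element $\alpha^k$ is a zero of a cyclic code if and only if $\hat f(k)=0$ for all its codewords $f$. Recall that
\begin{equation}\label{eq:sum}
 \sum_{x\in\ff_Q}x^k=0\quad\text{unless $k$ is a positive multiple of $Q-1$.}
\end{equation}

By Delsarte's theorem \cite{Del}, the dual of the $q$-ary cyclic code defined by the zeros $\alpha^i$, $i\in J$, consists of the vectors
\begin{equation}\label{eq:trace}
 z\mapsto T\Big(\sum_{i\in J}\gamma_iz^i\Big),\quad z\in\langle\alpha\rangle,\qquad\text{where }\gamma_i\in\ff_Q .
\end{equation}
If $J$ consists of $\delta-1$ consecutive integers, $2\le\delta\le n$, the code is a \emph{BCH code} of designed distance $\delta$. It is \emph{primitive} if $n=Q-1$ and \emph{narrow-sense} if $J=\{1,\dots,\delta-1\}$.

We will cut the $m$ base-$p$ digits of an exponent into $t$ nearly equal blocks. From now on we assume that
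\begin{equation}\label{eq:t}
 2\le t\le m,\qquad\gcd(t,m)=1,
\end{equation}
and for $i\in\mathbb Z$ we put
$$
 a_i=\Big\lfloor\frac{im}t\Big\rfloor,\qquad B_i=p^{a_{i+1}-a_i},\qquad w_i=p^{a_i-im/t},\qquad B=Q^{1/t},\qquad\kappa_t=\frac{t!}{t^t}\ge e^{-t}.
$$
The numbers $B_i$ and $w_i$, as well as $x^{p^{a_i}}$ for $x\in\ff_Q$, depend only on $i$ modulo $t$. We have
\begin{equation}\label{eq:Bw}
 B_iw_i=Bw_{i+1}.
\end{equation}
By \eqref{eq:t}, the weights $w_0,\dots,w_{t-1}$ are the numbers $1,p^{-1/t},\dots,p^{-(t-1)/t}$ in some order. Since $X^t-p$ is irreducible over $\mathbb Q$, they are \emph{linearly independent over $\mathbb Q$}. Denoting the smallest weight by $w_*$, we have $1/p<w_*\le w_i\le1$.

Let $k=\sum_{i=0}^{t-1}k_ip^{a_i}$, where $0\le k_i\le B_i-2$. Multiplication by $p$ modulo $Q-1$ rotates the digits of $k$, and multiplication by $p^{m-a_{i+1}}$ brings the block $k_i$ to the most significant position. Therefore
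\begin{equation}\label{eq:rot}
 k_i\frac Q{B_i}\;\le\;\big(p^{m-a_{i+1}}k\bmod(Q-1)\big)\;\le\;(k_i+1)\frac Q{B_i}-1 .
\end{equation}
Every rotation is close to one of these: any integer $j$ satisfies
\begin{equation}\label{eq:near}
 j+h\equiv m-a_{i+1}\pmod m\qquad\text{for some }0\le i<t,\ \ 0\le h<a_{i+2}-a_{i+1}.
\end{equation}

\section{A multiplicative bound on the distance of cyclic codes}\label{sec:box}
The main result of this section is the following bound.

\smallskip
\begin{theorem}\label{thm:box}
Let $t$ satisfy \eqref{eq:t}, let $b\ge0$ be an integer, and let $s\ge0$ be a real number. Suppose that the zeros of a $q$-ary cyclic code of length $n|(Q-1)$ include all the elements
$$
 \alpha^{\,b+k_0p^{a_0}+\dots+k_{t-1}p^{a_{t-1}}},\qquad k_i\in\mathbb Z,\ \ 0\le k_i\le s/w_i .
$$
Then the distance of the code satisfies
$$
 d\ge\kappa_t(s+1)^t\ge\Big(\frac{s+1}e\Big)^t .
$$
\end{theorem}
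\smallskip

The sides $s/w_i$ lie between $s$ and $ps$, so the additive bound of \cite{HT,Roos} gives at most $2+pst$ for this progression. The theorem is a consequence of part (b) of the next proposition. Part (a) is sharper for boxes that are almost full, and we will use it for narrow-sense BCH codes.

\smallskip
\begin{proposition}\label{prop:key}
Let $\sigma>0$ and let $f:\ff_Q\to\ff_Q$ be a function with $0<\wt(f)<\kappa_t\sigma^t$. Then each of the following two boxes contains an integer point $(k_0,\dots,k_{t-1})$ such that $\hat f(\sum_ik_ip^{a_i})\ne0$:
\begin{align*}
 &\text{(a)}\quad 0\le k_i\le B_i-\frac{w_*}{w_i}(B+1-\sigma),\qquad i=0,\dots,t-1;\\
 &\text{(b)}\quad 0\le k_i\le(\sigma-1)/w_i,\qquad i=0,\dots,t-1.
\end{align*}
\end{proposition}
\smallskip

We prove both statements at the end of the section, after three lemmas. Let $S$ be the support of $f$, so that $0<|S|<\kappa_t\sigma^t$. To each $x\in\ff_Q$ we associate the point
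$$
 P_x=\big(x^{p^{a_0}},x^{p^{a_1}},\dots,x^{p^{a_{t-1}}}\big)\in\ff_Q^t .
$$
We say that a polynomial $G\in\ff_Q[Y_0,\dots,Y_{t-1}]$ \emph{separates} $x_0\in S$ if $G(P_{x_0})\ne0$ and $G(P_x)=0$ for all other $x\in S$. In this case $\sum_xf(x)G(P_x)\ne0$, so $\hat f(\sum_ik_ip^{a_i})\ne0$ for some monomial $\prod_iY_i^{k_i}$ of $G$. Our task is thus to find separating polynomials of small degree. We write $\deg_i$ for the degree in $Y_i$, and we read the indices of the variables modulo $t$.

Given $x\in\ff_Q$, put $u_i=Y_i-x^{p^{a_i}}$. A polynomial $F$ has the expansion $F=\sum_\beta(\partial^\beta F)(P_x)u^\beta$, where $\beta$ runs over the nonnegative integer vectors and $\partial^\beta$ is the Hasse derivative. Recall that $\partial^\gamma u^\beta=\prod_i\binom{\beta_i}{\gamma_i}u^{\beta-\gamma}$. For $F\ne0$ define the weighted multiplicity
$$
 v_x(F)=\min\{\ip w\beta:(\partial^\beta F)(P_x)\ne0\},\qquad\text{where }\ip w\beta=\sum_iw_i\beta_i .
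$$
Since the weights are linearly independent over $\mathbb Q$, the minimum is attained by a unique $\beta$, which we call the \emph{leading exponent} of $F$ at $x$. Multiplicities and leading exponents add when polynomials are multiplied.

The first lemma shows that the Frobenius map rotates weighted leading exponents and weighted degrees in the same way.

\smallskip
\begin{lemma}\label{lem:frob}
For every $0\le j<t$ there exist an injective ring endomorphism $\Phi_j$ of $\ff_Q[Y_0,\dots,Y_{t-1}]$ and a number $\lambda_j\in[1,p)$ with the following property. Let $F\ne0$ and $x\in\ff_Q$, and let $\beta$ and $\beta'$ be the leading exponents of $F$ and $\Phi_jF$ at $x$. Then for all $i$
$$
 w_{i+j}\beta'_{i+j}=\lambda_jw_i\beta_i,\qquad w_{i+j}\deg_{i+j}\Phi_jF=\lambda_jw_i\deg_iF .
$$
In particular, $v_x(\Phi_jF)=\lambda_jv_x(F)$.
\end{lemma}
\begin{IEEEproof}
Let $c=\lceil jm/t\rceil$, $\lambda_j=p^{c-jm/t}$, and $\epsilon_i=a_i+c-a_{i+j}$. We have $a_i+c>(i+j)m/t-1\ge a_{i+j}-1$, so $\epsilon_i$ is a nonnegative integer. Let $\Phi_j$ raise the coefficients to the power $p^c$ and send $Y_i$ to $Y_{i+j}^{p^{\epsilon_i}}$. For every $x\in\ff_Q$ we obtain
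$$
 \Phi_j(u_i)=Y_{i+j}^{p^{\epsilon_i}}-x^{p^{a_i+c}}=u_{i+j}^{p^{\epsilon_i}},\qquad p^{\epsilon_i}w_{i+j}=p^{a_i+c-(i+j)m/t}=\lambda_jw_i .
$$
Thus $\Phi_j$ maps distinct monomials in $u$ to distinct monomials in $u$, and it multiplies the weight of each of them by $\lambda_j$. It therefore maps the leading monomial of $F$ to the leading monomial of $\Phi_jF$. Both identities now follow from $p^{\epsilon_i}w_{i+j}=\lambda_jw_i$.
\end{IEEEproof}
\smallskip

Call a nonzero polynomial $F$ \emph{anchored} at $x_0\in S$ if $v_x(F)\ge v_{x_0}(F)$ for all $x\in S$. A product of polynomials anchored at $x_0$ is again anchored at $x_0$. Next we construct anchored polynomials whose leading exponents are large in every variable.

\smallskip
\begin{lemma}\label{lem:bal}
There exist $x_0\in S$ and $K>0$ with the following property. For every real $N>0$ there is a polynomial $H$ anchored at $x_0$ whose leading exponent $\beta$ at $x_0$ and whose degrees satisfy
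$$
 N-K\le w_i\beta_i\le N,\qquad w_i\deg_iH\le\sigma N,\qquad i=0,\dots,t-1 .
$$
\end{lemma}
\begin{IEEEproof}
Let $W=\prod_iw_i$ and let $M$ be a large number. The polynomials $\Lambda$ with $w_i\deg_i\Lambda\le\sigma M$ for all $i$ form a space of dimension at least $(\sigma M)^t/W$. The condition $v_x(\Lambda)\ge tM$ imposes one linear equation for every $\beta$ with $\ip w\beta<tM$. The corresponding unit cubes $\beta+[0,1)^t$ are disjoint and lie in the simplex $\{y\ge0:\ip wy\le t(M+1)\}$, whose volume is $(M+1)^t/(\kappa_tW)$. Since $|S|<\kappa_t\sigma^t$, for large $M$ we have
$$
 |S|\,\frac{(M+1)^t}{\kappa_tW}<\frac{(\sigma M)^t}W .
$$
Hence the space contains some $\Lambda\ne0$ with $v_x(\Lambda)\ge tM$ for all $x\in S$. Choose $x_0\in S$ that minimizes $v_x(\Lambda)$. Let $\gamma$ be the leading exponent of $\Lambda$ at $x_0$, and write $\ip w\gamma=t\mu$. Then $\Lambda$ is anchored at $x_0$, and $w_i\deg_i\Lambda\le\sigma\mu$ because $\mu\ge M$.

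Now put
$$
 H=\prod_{j=0}^{t-1}(\Phi_j\Lambda)^{n_j},\qquad n_j=\Big\lfloor\frac N{t\mu\lambda_j}\Big\rfloor .
$$
By Lemma \ref{lem:frob}, all the factors are anchored at $x_0$, and
$$
 w_i\beta_i=\sum_{j=0}^{t-1}n_j\lambda_jw_{i-j}\gamma_{i-j},\qquad w_i\deg_iH=\sum_{j=0}^{t-1}n_j\lambda_jw_{i-j}\deg_{i-j}\Lambda .
$$
Each number $n_j\lambda_j$ lies between $N/(t\mu)-p$ and $N/(t\mu)$, and $\sum_jw_{i-j}\gamma_{i-j}=t\mu$. This proves the lemma with $K=pt\mu$.
\end{IEEEproof}
\smallskip

The last lemma turns an anchored polynomial into a separating polynomial of much smaller degree.

\smallskip
\begin{lemma}\label{lem:root}
Let $E$ be a power of $p$. Suppose that $F$ is anchored at $x_0$ and that its leading exponent $\beta$ at $x_0$ satisfies $\beta_i\le E-1$ for all $i$. Then $x_0$ is separated by a polynomial $G$ such that
$$
 E\deg_iG\le\deg_iF+B_i(E-1-\beta_{i+1})-\beta_i+|S|,\qquad i=0,\dots,t-1 .
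$$
\end{lemma}
\begin{IEEEproof}
Let $R_i=Y_{i-1}^{B_{i-1}}-Y_i$. At every $x\in\ff_Q$ this polynomial has the expansion $u_{i-1}^{B_{i-1}}-u_i$. By \eqref{eq:Bw} we have $B_{i-1}w_{i-1}=Bw_i>w_i$, so its leading monomial at every $x$ is $u_i$. Consider
$$
 F_1=F\cdot\prod_{i=0}^{t-1}R_i^{E-1-\beta_i}\cdot\prod_{x\in S\setminus\{x_0\}}(Y_0-x),
$$
and let $\tau=(E-1,\dots,E-1)$. The leading exponent of $F_1$ at $x_0$ is $\tau$. At any other $x\in S$ we have $v_x(F_1)>\ip w\tau$, because $F$ is anchored and the last product vanishes at $P_x$. So the coefficient of $u^\tau$ in $F_1$ is nonzero at $x_0$ and is zero at the other points of $S$. In other words, $\partial^\tau F_1$ separates $x_0$.

By Lucas' theorem, $\binom k{E-1}\equiv0\pmod p$ unless $k\equiv E-1\pmod E$. Hence $\partial^\tau F_1$ is a polynomial in $Y_0^E,\dots,Y_{t-1}^E$. Since $\ff_Q$ is perfect, $\partial^\tau F_1=G^E$ for some polynomial $G$, and $G$ also separates $x_0$. Finally,
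$$
 E\deg_iG\le\deg_iF_1-(E-1),\qquad\deg_iF_1\le\deg_iF+B_i(E-1-\beta_{i+1})+(E-1-\beta_i)+|S|,
$$
which gives the claimed bound.
\end{IEEEproof}
\smallskip

\begin{IEEEproof}[Proof of Proposition \ref{prop:key}]
Take $x_0$ and $K$ from Lemma \ref{lem:bal}. We let $E$ tend to infinity through the powers of $p$, keeping all the other data fixed.

(a) Apply Lemma \ref{lem:bal} with $N=w_*(E-1)$. Then $\beta_i\le E-1$, $\beta_i=Ew_*/w_i+O(1)$, and $\deg_iH\le\sigma Ew_*/w_i$. Lemma \ref{lem:root} with $F=H$ gives a separating polynomial $G$ with
$$
 \deg_iG\le\frac{\sigma w_*}{w_i}+B_i-\frac{B_iw_*}{w_{i+1}}-\frac{w_*}{w_i}+O(1/E)=B_i-\frac{w_*}{w_i}(B+1-\sigma)+O(1/E),
$$
where we used \eqref{eq:Bw}. Degrees are integers, so the error term can be dropped for large $E$.

(b) Apply Lemma \ref{lem:bal} with $N=E+K$. Since $pw_*>1$, for large $E$ we have $E\le\beta_i<pE$ for all $i$. By Lucas' theorem, $\binom{\beta_i}E\not\equiv0\pmod p$. Put $\gamma=\beta-E\one$, where $\one=(1,\dots,1)$, and $F_0=\partial^\gamma H$. The leading monomial of $H$ at $x_0$ survives the differentiation, so $F_0$ has the leading exponent $E\one$ at $x_0$. For every $x\in S$,
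$$
 v_x(F_0)\ge v_x(H)-\ip w\gamma\ge v_{x_0}(H)-\ip w\gamma=v_{x_0}(F_0),
$$
so $F_0$ is anchored at $x_0$. Moreover,
$$
 \deg_iF_0\le\deg_iH-\beta_i+E\le E\Big(\frac{\sigma-1}{w_i}+1\Big)+O(1).
$$
Now apply Lemma \ref{lem:root} to $F=F_0^{E-1}$, with $E^2$ in place of $E$. The leading exponent of $F$ is $(E^2-E)\one$, so we obtain a separating polynomial $G$ with
$$
 E^2\deg_iG\le(E-1)\deg_iF_0+B_i(E-1)-(E^2-E)+|S|\le E^2\,\frac{\sigma-1}{w_i}+O(E).
$$
For large $E$ this gives $\deg_iG\le(\sigma-1)/w_i$.
\end{IEEEproof}
\smallskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:box}]
Suppose that $f$ is a nonzero codeword of weight less than $\kappa_t(s+1)^t$. Proposition \ref{prop:key}(b), applied to the function $x^bf(x)$ with $\sigma=s+1$, gives integers $0\le k_i\le s/w_i$ with $\hat f(b+\sum_ik_ip^{a_i})\ne0$. This contradicts the assumption on the zeros.
\end{IEEEproof}
\smallskip

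{\em Remark 1:} The condition $\gcd(t,m)=1$ cannot be dropped. If $t|m$, then $w_i=1$ and $x^{p^{a_i}}=x$ on the subfield $\ff_B$. On vectors supported in $\ff_B^*$, the zeros in Theorem \ref{thm:box} then impose only $ts+1$ conditions (for an integer $s$). If $ts+2<B$, the cyclic code of length $Q-1$ over $\ff_Q$ with these zeros has distance at most $ts+2$, so the additive bound is tight.

\section{The dual distance of BCH codes}\label{sec:bch}
The zeros of the dual of a primitive narrow-sense BCH code include all the exponents without a long cyclic run of digits equal to $p-1$. When $\delta$ is large, the zeros contain only short intervals. However, they contain an almost full box of high dimension, and the results of Section \ref{sec:box} apply.

\subsection{Primitive narrow-sense codes}

\begin{theorem}\label{thm:dual}
Let $t$ satisfy \eqref{eq:t} and suppose that $\sigma:=Q^{1/t}-\delta Q^{2/t-1}-p+1$ is positive. Then the $q$-ary narrow-sense BCH code of length $Q-1$ and designed distance $\delta$ has dual distance
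$$
 d^\perp\ge\frac{t!}{t^t}\,\sigma^t .
$$
More generally, the same lower bound holds for the weight of every nonzero function on $\ff_Q$ of the form
\begin{equation}\label{eq:form}
 f(x)=\sum_{j=0}^{m-1}A_j(x)^{p^j},\qquad A_j\in\ff_Q[x],\quad\deg A_j<\delta .
\end{equation}
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:trace}, the dual codewords have the form \eqref{eq:form}, so it suffices to prove the second claim. Suppose that $0<\wt(f)<\kappa_t\sigma^t$. We have $B+1-\sigma=p+\delta B^2/Q$ and $pw_*>w_i$. Hence Proposition \ref{prop:key}(a) gives an exponent $k=\sum_ik_ip^{a_i}$ with $k_i\ge0$ such that $\hat f(k)\ne0$ and
\begin{equation}\label{eq:margin}
 B_i-1-k_i\ge\frac{w_*}{w_i}\cdot\frac{\delta B^2}Q>0\qquad\text{for all }i.
\end{equation}
In particular, $k_i\le B_i-2$ and $0\le k<Q-1$. For $j\in\mathbb Z/m\mathbb Z$ let $\Delta_j$ be the least positive residue of $-p^jk$ modulo $Q-1$, and note that $\Delta_{j+1}\le p\Delta_j$.

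The function $f$ is a linear combination of the monomials $x^{cp^j}$ with $0\le c<\delta$. Since $\hat f(k)\ne0$, it follows from \eqref{eq:sum} that some $k+cp^j$ is a positive multiple of $Q-1$. Then $c\ge1$ and $\Delta_{m-j}\le c<\delta$.

On the other hand, \eqref{eq:rot}, \eqref{eq:margin}, and \eqref{eq:Bw} give
$$
 \Delta_{m-a_{i+1}}\ge\frac Q{B_i}(B_i-1-k_i)\ge\frac{w_*\delta B^2}{w_iB_i}=\frac{w_*\delta B}{w_{i+1}} .
$$
For an arbitrary $j$, choose $i$ and $h$ as in \eqref{eq:near}. Then $p^h\le B_{i+1}/p$, and so
$$
 \Delta_j\ge p^{-h}\Delta_{m-a_{i+1}}\ge\frac{pw_*\delta B}{w_{i+1}B_{i+1}}=\frac{pw_*}{w_{i+2}}\,\delta>\delta .
$$
This is a contradiction.
\end{IEEEproof}
\smallskip

The matching upper bound comes from the usual Reed--Muller subcodes. We include the short argument.

\smallskip
\begin{proposition}\label{prop:upper}
Let $Q=q^M$ and $h=\lceil\log_q(Q/\delta)\rceil$. If $\rho\ge1$ is an integer with $\rho(q-1)h<M$, then the $q$-ary narrow-sense BCH code of length $Q-1$ and designed distance $\delta$ has $d^\perp\le Qq^{-\rho}$.
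\end{proposition}
\begin{IEEEproof}
Let $f$ be the indicator function of an affine $\ff_q$-subspace of $\ff_Q$ that has codimension $\rho$ and does not contain $0$. Then $f$ is a polynomial of total degree at most $\rho(q-1)$ in $x,x^q,\dots,x^{q^{M-1}}$, without a constant term. It is therefore a linear combination of monomials $x^k$, $0<k<Q$, in which $k$ has at most $\rho(q-1)<M/h$ nonzero digits in base $q$. Each such $k$ has a cyclic run of at least $h$ zero digits, so some rotation of $k$ is less than $q^{M-h}\le\delta$. Thus $\alpha^k$ is a zero of the code. It follows that $f$ is a dual codeword, and its weight is $Qq^{-\rho}$.
\end{IEEEproof}
\smallskip

\begin{example}
Table \ref{table:31} compares the bounds for binary codes of length $2^{31}-1$. The Carlitz--Uchiyama bound is vacuous for all four codes.
\end{example}

\begin{table}[h]
\caption{Bounds on the dual distance of binary narrow-sense BCH codes of length $2^{31}-1$}
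\label{table:31}
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$\delta$ & Sidel'nikov bound \eqref{eq:sid} & $t$ & Theorem \ref{thm:dual} & Proposition \ref{prop:upper}\\ \midrule
$2^{16}$ & $\ge32768$ & $3$ & $\ge4.2\cdot10^8$ & $\le5.4\cdot10^8$\\
$2^{20}$ & $\ge2048$ & $4$ & $\ge1.2\cdot10^8$ & $\le5.4\cdot10^8$\\
$2^{23}$ & $\ge256$ & $5$ & $\ge1.3\cdot10^7$ & $\le2.7\cdot10^8$\\
$2^{26}$ & $\ge32$ & $8$ & $\ge1.3\cdot10^4$ & $\le3.4\cdot10^7$\\ \bottomrule
\end{tabular}
\end{table}

\subsection{Long codes}

\begin{theorem}\label{thm:asymp}
Fix $q$ and consider a sequence of $q$-ary narrow-sense BCH codes of length $n=Q-1\to\infty$ and designed distance $\delta=o(n)$. Let $\ell=\log_p(Q/\delta)$. Then
$$
 \ln(n/d^\perp)=O(m/\ell+\log m),\qquad\text{and in particular,}\qquad d^\perp=n^{1-o(1)}.
$$
Suppose in addition that $\ell=o(m/\log m)$, or that $m$ is prime and $\ell=o(m)$. Then
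\begin{equation}\label{eq:two}
 \Big(\frac{\ln q}{q-1}-o(1)\Big)\frac m\ell\;\le\;\ln\frac n{d^\perp}\;\le\;(1+o(1))\frac m\ell .
\end{equation}
\end{theorem}
\begin{IEEEproof}
We have $\ell\to\infty$. Put $t_0=m/(\ell-\sqrt\ell)$, and let $t\ge t_0$ be an integer coprime to $m$ with $t=o(m)$. Then $B\to\infty$ and $\delta B/Q\le p^{-\sqrt\ell}\to0$. So Theorem \ref{thm:dual} applies with $\sigma=(1-o(1))B$, and it gives
$$
 \ln(n/d^\perp)\le(1+o(1))\,t .
$$
It remains to choose $t$. By the prime number theorem, for a fixed $\varepsilon>0$ the product of the primes in $[y,(1+\varepsilon)y]$ is $e^{(\varepsilon+o(1))y}$ as $y\to\infty$. If this product exceeds $m$, one of these primes does not divide $m$. Taking $\varepsilon=1$ and $y=\max(t_0,2\ln m)$ proves the first claim. If $\ell=o(m/\log m)$, we may take $y=t_0$ and an arbitrarily small $\varepsilon$. If $m$ is prime and $\ell=o(m)$, we take $t=\lceil t_0\rceil$. In both cases $t=(1+o(1))m/\ell$, which proves the right inequality in \eqref{eq:two}. The left one follows from Proposition \ref{prop:upper}, because $M/h=(1+o(1))m/\ell\to\infty$.
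\end{IEEEproof}
\smallskip

\begin{corollary}\label{cor:rate}
The bounds \eqref{eq:main} hold for every sequence of binary primitive narrow-sense BCH codes of growing length whose rates lie in $[\varepsilon,1-\varepsilon]$ for a fixed $\varepsilon>0$.
\end{corollary}
\begin{IEEEproof}
The redundancy of the code is at most $m\delta$, so $\delta\ge\varepsilon n/m$ and $\ell\le\log_2m+O(1)$. Let $h=\lceil\ell\rceil$. Every nonzero exponent with a run of $h$ zero digits gives a zero of the code, so the dimension is at most $1+Q(1-2^{-h})^{\lfloor m/h\rfloor}$. Since the dimension is at least $\varepsilon n$, we get $\lfloor m/h\rfloor2^{-h}=O(1)$. Therefore $\ell=(1+o(1))\log_2m$, and \eqref{eq:two} becomes \eqref{eq:main}.
\end{IEEEproof}
\smallskip

{\em Remark 2:} The condition $\delta=o(n)$ is also necessary for $d^\perp=n^{1-o(1)}$: if $\delta\ge\varepsilon n$, then Proposition \ref{prop:upper} gives $d^\perp\le n^{1-\Omega(1)}$. The dual distance nevertheless remains a power of $n$ when $\delta/n$ is a small constant. For instance, let $q=2$ and $\delta\le Q/16$. Taking $t=(1+o(1))m/3$ coprime to $m$, we get $\sigma\ge3-o(1)$, and hence $d^\perp\ge n^{0.04}$ for large $m$. The Sidel'nikov bound for $\delta=Q/16$ is $16$.

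\subsection{Character sums}
For a fixed $t$, Theorem \ref{thm:dual} is an estimate of character sums that remains nontrivial beyond the range of the Weil bound.

\smallskip
\begin{corollary}\label{cor:char}
Fix $t\ge2$, let $q=2$, and let $m\to\infty$ through the integers coprime to $t$. If $A\in\ff_Q[x]$ has degree $o(Q^{1-1/t})$ and $T(A(x))$ is not constant on $\ff_Q$, then
$$
 \Big|\sum_{x\in\ff_Q}(-1)^{T(A(x))}\Big|\le\Big(1-\frac{2\,t!}{t^t}+o(1)\Big)Q .
$$
\end{corollary}
\begin{IEEEproof}
Both $T(A(x))$ and $1+T(A(x))$ are nonzero functions of the form \eqref{eq:form} with $\delta=\deg A+1$. By Theorem \ref{thm:dual}, each of them has weight at least $(\kappa_t-o(1))Q$.
\end{IEEEproof}
\smallskip

\begin{example}
If $3\nmid m$ and $\deg A=o(Q^{2/3})$, then the sum is at most $(5/9+o(1))Q$ in absolute value. The constant $5/9$ cannot be replaced by a number less than $1/2$. Indeed, a product of two independent linear forms equals $T(A(x))$ for some $A$ of degree at most $\sqrt Q+1$, and its character sum is $Q/2$.
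\end{example}
\smallskip

{\em Remark 3:} Two gaps remain. For binary codes we do not know the true constant in \eqref{eq:two}, which lies between $\ln2$ and $1$. Also, the term $\log m$ in Theorem \ref{thm:asymp} comes from the condition $\gcd(t,m)=1$, which our method needs (Remark 1). This term matters only when $m/\ell=O(\log m)$ and $m$ has many small prime factors.

\subsection{Other BCH codes}
We now allow any starting zero and any length $n|(Q-1)$. The zeros of the dual code contain a smaller box in this case, and we use part (b) of Proposition \ref{prop:key}.

\smallskip
\begin{theorem}\label{thm:general}
Let $\cC$ be any $q$-ary BCH code of length $n|(Q-1)$ and designed distance $\delta$. Let $t$ satisfy \eqref{eq:t}, and put $g=\lceil m/t\rceil$ and $\sigma=\frac B{2p(g+1)}-2$. If $p^g\delta\le n/2$ and $\sigma\ge1$, then
\begin{equation}\label{eq:general}
 d^\perp\ge\frac nQ\,\kappa_t\sigma^t .
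\end{equation}
Consequently, if $q$ and $\varepsilon>0$ are fixed, $n\ge Q^\varepsilon$, and $\delta=o(n)$, then $d^\perp=n^{1-o(1)}$.
\end{theorem}
\begin{IEEEproof}
Let $c$ be a nonzero dual codeword and let $\nu=(Q-1)/n$. Define $f(x)=c(x^\nu)$ for $x\ne0$ and $f(0)=0$, so that $\wt(f)=\nu\wt(c)$. The points $-i/n$, $i\in J$, lie in a closed arc $I\subset\mathbb R/\mathbb Z$ of length less than $\delta/n$. By \eqref{eq:trace}, $\hat f(k)\ne0$ implies that $p^jk/(Q-1)\in I$ for some $j$. By \eqref{eq:near}, this in turn implies that
\begin{equation}\label{eq:U}
 \frac{p^{m-a_{i+1}}k}{Q-1}\in U:=\bigcup_{h=0}^{g-1}p^hI\qquad\text{for some }i.
\end{equation}
The set $U\cup\{0\}$ is a union of $g+1$ closed arcs of total length at most $p^g\delta/n\le1/2$. Its complement therefore contains an open interval $I_0\subset(0,1)$ of length $1/(2g+2)$. The integers $y$ with $[y/B_i,(y+1)/B_i]\subset I_0$ form a range $b_i\le y\le b_i+s_i$ inside $[0,B_i-2]$, where
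$$
 s_i\ge\frac{B_i}{2g+2}-3\ge\frac{\sigma-1}{w_i}\ge0 .
$$
Here we used that $B_iw_i>B/p$ and $w_i\le1$. Let $b=\sum_ib_ip^{a_i}$. By \eqref{eq:rot}, for $k=b+\sum_ik_ip^{a_i}$ with $0\le k_i\le s_i$, all the points $p^{m-a_{i+1}}k/(Q-1)$ lie in $I_0$ modulo $1$. So \eqref{eq:U} fails and $\hat f(k)=0$. Proposition \ref{prop:key}(b), applied to $x^bf(x)$, now shows that $\wt(f)\ge\kappa_t\sigma^t$. This proves \eqref{eq:general}.

For the last claim, choose a prime $t\nmid m$ as in the proof of Theorem \ref{thm:asymp}, so that $g\to\infty$ and $p^g\delta\le n/2$. Then $\sigma\ge B/(4p(g+1))$ for large $n$, and \eqref{eq:general} gives $\ln(n/d^\perp)=O(t\log g)=o(m)=o(\ln n)$.
\end{IEEEproof}

\section{Locality of subfield subcodes of cyclic LRC codes}\label{sec:lrc}
We return to the BCH-like LRC codes of \cite[Secs.~III and IV]{TBGC}. Let $(r+1)|n$, $0\le l\le r$, and $\gcd(b,n)=1$, and let $j$ be an integer. Consider the $q$-ary cyclic code $\cD$ defined by the zeros $L\cup D$, where
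$$
 L=\{\alpha^i:i\equiv l\!\!\pmod{r+1}\},\qquad D=\{\alpha^{j+sb}:s=0,\dots,\delta-2\}.
$$
Put $\zeta=\alpha^{n/(r+1)}$. The cosets of $\langle\zeta\rangle$ partition the coordinates into \emph{repair groups} of size $r+1$. On each repair group, $\cD^\perp$ contains a copy of the (possibly degenerate) irreducible cyclic code
$$
 V=\big\{\big(T(\gamma),T(\gamma\zeta^l),\dots,T(\gamma\zeta^{rl})\big):\gamma\in\ff_Q\big\}.
$$
Hence the locality of $\cD$ is at most $d(V)-1$, which is the estimate used in \cite{TBGC}. Let $\cL$ be the direct sum of these copies of $V$. We show that long codes have no other parity checks of small weight.

\smallskip
\begin{theorem}\label{thm:lrc}
Fix $q$ and $\varepsilon>0$, and consider a sequence of codes $\cD$ with $n\ge Q^\varepsilon$ and $\delta=o(n)$. For all sufficiently large $n$, every vector in $\cD^\perp$ of weight at most $n^{1-\varepsilon}/(r+1)$ belongs to $\cL$. If in addition $(r+1)^2\le n^{1-\varepsilon}$, then the locality of $\cD$ equals $d(V)-1$.
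\end{theorem}
\begin{IEEEproof}
The vectors \eqref{eq:trace} that correspond to the zeros $L$ are $T(z^l\psi(z^{r+1}))$, where $\psi$ is an arbitrary function with values in $\ff_Q$. They form the code $\cL$. Hence $\cD^\perp=\cL+\cB^\perp$, where $\cB$ is the code defined by the zeros $D$. The code $\cB$ is a BCH code of designed distance $\delta$ with respect to the primitive root $\alpha^b$.

Let $\Omega$ be the cyclotomic coset of $l$ modulo $r+1$ with respect to $q$, and define the operator
$$
 (\pi f)(z)=\frac1{r+1}\sum_{y\in\langle\zeta\rangle}\ \sum_{0\le\omega\le r,\ \omega\notin\Omega}y^{-\omega}f(yz).
$$
Clearly $\wt(\pi f)\le(r+1)\wt(f)$. The operator $\pi$ fixes the vector $T(\gamma z^i)$ if $(i\bmod(r+1))\notin\Omega$, and it annihilates this vector otherwise. In the latter case $\alpha^i$ is conjugate to an element of $L$, so $T(\gamma z^i)\in\cL$. It follows that every $f\in\cD^\perp$ satisfies $\pi f\in\cB^\perp$ and $f-\pi f\in\cL$.

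If $\wt(f)\le n^{1-\varepsilon}/(r+1)$, then $\wt(\pi f)\le n^{1-\varepsilon}$. For large $n$ this is less than $d(\cB^\perp)$ by Theorem \ref{thm:general}. Hence $\pi f=0$ and $f\in\cL$. The last claim follows because $d(\cL)=d(V)\le r+1$.
\end{IEEEproof}
\smallskip

\begin{example}
Let $q=2$, $l=1$, and $r+1=2^z-1$ for a fixed $z\ge3$, so that $V$ is the simplex code. It is shown in \cite[Sec.~IV]{TBGC} that the locality of $\cD$ is at most $2^{z-1}-1$, and that every symbol has at least $2^{z-1}$ recovery sets of this size. Under the assumptions of Theorem \ref{thm:lrc} with $\varepsilon<1$, both numbers are exact for large $n$.

The same paper asks whether a symbol has two disjoint recovery sets. By Theorem \ref{thm:lrc}, a recovery set of size less than $n^{1-\varepsilon}/(r+1)-1$, taken together with the symbol itself, contains the support of a word of $V$ that is nonzero at this symbol. The supports of two nonzero words of $V$ share at least $2^{z-2}\ge2$ coordinates. So no two such recovery sets are disjoint.
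\end{example}

\vspace*{.2in}
\begin{center}{\sc Appendix A: Earlier bounds on the dual distance of BCH codes}\end{center}

The following bounds are used in this paper only for comparison. Let $\cC$ be the binary narrow-sense BCH code of length $2^m-1$ and designed distance $2s+1$ (the designed distance $2s$ gives the same code). The Carlitz--Uchiyama bound \cite{CU}, \cite[Ch.~9]{MS} states that
$$
 d^\perp\ge2^{m-1}-(s-1)2^{m/2},
$$
and it is vacuous for $s\ge2^{m/2-1}+1$. The Sidel'nikov bound \cite[Ch.~9]{MS} states that
\begin{equation}\label{eq:sid}
 d^\perp\ge2^{m-1-\lfloor\log_2(2s-1)\rfloor}.
\end{equation}
Refinements and $q$-ary versions of \eqref{eq:sid} appear in \cite{L,AL,GDL,ZZWY}. Augot and Levy-dit-Vehel \cite{AL} also computed lower bounds for the lengths $127$ and $255$, and found them to be well above the theoretical bounds available at the time.

\end{document}
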